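\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\allowdisplaybreaks[4]

\title[Sharp concentration for noncommutative polynomials]{Sharp concentration
for linear functionals of noncommutative polynomials in random matrices}
\author{Claude}
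\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal concentration inequality for an arbitrary linear functional
of a noncommutative polynomial of given degree in random matrices with the
convex concentration property. It extends the inequality of Meckes and Szarek
for the trace. The bound differs from the Gaussian one by a logarithmic weight,
which disappears for the trace and in degree two, but is necessary already for
an entry of the cube of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is suggested by a theorem of Meckes and Szarek
\cite{MSz}. They showed that the trace of a noncommutative polynomial $P$ in
random matrices concentrates as it does in the Gaussian case, assuming only that
\emph{convex} Lipschitz functions of the matrices concentrate. Is the same true
of every linear functional $\tr(AP)$, for instance of a single entry of $P$? We
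show that it is true up to a logarithmic correction, that the correction cannot
be removed, and what its exact form is.

For the upper bound we approximate a power of a Hermitian matrix, with
exponential accuracy, by a difference of matrix convex functions. The logarithm
is the cost of the approximation. For the lower bound we construct two orbits
of a rotation group whose convex hulls are very close, but on which a given
polynomial has noticeably different averages. Since convex functions can hardly
tell the orbits apart, a mixture of the two has the convex concentration
property. Such mixtures also show that the Hanson--Wright inequality under
convex concentration extends neither to degree three nor to suprema of quadratic
forms. The latter answers a question of Adamczak \cite{Ada}.

The use of Talagrand's inequality \cite{Tal} for spectral statistics goes back
to Guionnet and Zeitouni \cite{GZ}. From \cite{MSz} we take the plan of reducing
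to a power of one matrix by means of a block matrix, and of extending convex
functions from a convex set of large probability. The matrix convex functions
that we use are those of the classical theory of L\"owner and Kraus
\cite{Kraus}; see \cite[Chapter V]{Bhatia}.

\section{Convex concentration}

Following \cite{MSz}, a random vector $X$ in a Euclidean space has the
\emph{convex concentration property} (CCP) with parameters $K,\kappa>0$ if
\begin{equation}\label{E:ccp}
\Prob\bigl[\abs{f(X)-\M f(X)}\ge t\bigr]\le Ke^{-\kappa t^2}
\end{equation}
for all $t>0$ and all convex $1$-Lipschitz functions $f$, where $\M$ is a
median. Examples include Gaussian vectors, vectors with independent bounded
coordinates, and suitably scaled Haar orthogonal or unitary matrices. Up to a
change of parameters, the property passes to linear images and to tuples of
independent vectors; see \cite[Section 2]{MSz}.

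If \eqref{E:ccp} holds with any constant in place of $\M f(X)$, then, with other
parameters, it holds with the median and with the mean
\cite[Section 1.3]{Ledoux}. Integrating it gives
\begin{equation}\label{E:ccpmom}
\norm{f(X)-\M f(X)}_{L_q}+\norm{f(X)-\E f(X)}_{L_q}\le C\sqrt q,\qquad q\ge1,
\end{equation}
where $C$ depends only on $K$ and $\kappa$.

\section{Linear functionals: the main results}

Let $M_n$ and $M_n^{sa}$ be the spaces of complex and of Hermitian $n\times n$
matrices. We write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of $A$ and
$\norm{A}_p$ for its Schatten norms. Lipschitz constants and the CCP always
refer to the Hilbert--Schmidt norm $\norm{\cdot}_2$. The letters $C,c$ denote
positive constants that may change from line to line, and subscripts indicate
dependence on $d$ or $m$. In upper bounds they may also depend on the constants
in the hypotheses. They never depend on $n$, $q$ or $A$.

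For an integer $d\ge2$ and a real $q\ge1$, put
\[
\ell_i=\log\Bigl(e+\min\Bigl\{\frac ni,\frac{ni}q\Bigr\}\Bigr),\qquad
S_{d,q}(A)=\Bigl(\sum_{i=1}^n s_i(A)^2\,\ell_i^{2(d-2)}\Bigr)^{1/2},
\]
and
\[
B_{d,q}(A)=\sqrt{\frac qn}\;S_{d,q}(A)+\Bigl(\frac qn\Bigr)^{d/2}\norm{A}_\infty .
\]
We have $\ell_i\ge1$ and
\begin{equation}\label{E:ell}
\sum_{i=1}^n e^{\ell_i/2}\le\sum_{i=1}^n\Bigl(e+\frac ni\Bigr)^{1/2}\le4n,
\qquad\text{hence}\qquad \sum_{i=1}^n\ell_i^{2(d-2)}\le C_d\,n .
\end{equation}
In particular $\norm{A}_2\le S_{d,q}(A)\le S_{d,1}(A)\le C_d\sqrt n\norm{A}_\infty$.

\begin{thm}\label{T:main}
Let $X_1,\dots,X_m\in M_n$ be random matrices such that $(X_1,\dots,X_m)$ has
the CCP and $\norm{\E X_j}_\infty\le C\sqrt n$ for all $j$. Let $d\ge2$, and let
$P$ be a noncommutative $*$-polynomial in $m$ variables of degree at most $d$
with coefficients of modulus at most $1$. For $A\in M_n$ set
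\[
Z_{P,A}=\tr\left[A\,P\Bigl(\frac{X_1}{\sqrt n},\dots,\frac{X_m}{\sqrt n}\Bigr)\right].
\]
Then for every $q\ge1$,
\[
\norm{Z_{P,A}-\E Z_{P,A}}_{L_q}\le C_{m,d}\,B_{d,q}(A).
\]
\end{thm}

This cannot be improved for any choice of $d$, $n$, $q$ and $A$.

\begin{thm}\label{T:sharp}
For every $d\ge2$, $n\ge1$, $q\ge1$ and $A\in M_n$ there is a random matrix
$X\in M_n^{sa}$ which has the CCP with absolute parameters, satisfies
$\norm{\E X}_\infty\le2\sqrt n$, and is such that $Z=\tr[A(X/\sqrt n)^d]$ obeys
\[
\norm{Z-\E Z}_{L_q}\ge c_d\,B_{d,q}(A).
\]
\end{thm}

Markov's inequality turns Theorem \ref{T:main} into a tail bound.

\begin{cor}\label{T:tail}
In the setting of Theorem \ref{T:main}, for $A\neq0$ and $t>0$,
\[
\Prob\bigl[\abs{Z_{P,A}-\E Z_{P,A}}\ge t\bigr]\le C\exp\left[-c_{m,d}\,n
\min\left\{\frac{t^2}{S_{d,1}(A)^2},
\Bigl(\frac t{\norm{A}_\infty}\Bigr)^{2/d}\right\}\right].
\]
\end{cor}

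\noindent{\bf Remarks:}
\begin{enumerate}
\item For $A=I$, and indeed whenever $\norm{A}_\infty\le1$, the bound is at most
$C\exp[-c_{m,d}\min\{t^2,nt^{2/d}\}]$, as in \cite[Theorem 1]{MSz}. If $A$ is a
projection of rank $k$, the standard deviation is at most a constant times
\[
\sqrt{k/n}\,\log^{d-2}(e+n/k).
\]

\item For the trace of non-centered matrices, \cite{MSz} needs only
$\norm{\E X_j}_{2(d-1)}\le Cn^{d/2(d-1)}$, and mentions our hypothesis as a
simpler alternative. The weaker hypothesis does not suffice for general $A$. If
$A$ is a rank one projection and $X=(n^{d/2(d-1)}+g)A$ with $g$ standard normal,
then $\tr[A(X/\sqrt n)^d]$ has fluctuations of order $1$.

\item Words $B_0X_{j_1}B_1\cdots X_{j_d}B_d$ with deterministic contractions
$B_k$ are covered with the same $d$. One absorbs each $B_k$ into an adjacent
random factor.

\item If \eqref{E:ccp} holds for \emph{all} $1$-Lipschitz functions, as it does
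for Gaussian matrices, then $S_{d,q}(A)$ can be replaced by $\norm{A}_2$. Indeed,
$\tr(AY^d)$ is $d\norm{A}_2$-Lipschitz on the unit ball of the operator norm, and
Lemma \ref{T:dc} below is then not needed. The logarithms thus measure exactly
what is lost by assuming concentration for convex functions only.
\end{enumerate}

\section{The background and some consequences}

We know of two results under the CCP alone that go beyond the trace. Louart
\cite{Louart} gave a form of the Meckes--Szarek inequality for $\tr(AP)$, when
the matrices have bounded operator norm, and extended it to resolvents. In our
normalization the scale of that bound is $\norm{A}_\infty$. For a bilinear form
$\inprod{Pu}{v}$ with unit vectors $u,v$ it therefore gives fluctuations of
order $1$, while Theorem \ref{T:main} gives $n^{-1/2}\log^{d-2}n$. Adamczak
\cite{Ada} proved the Hanson--Wright inequality under the CCP, which covers the
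case $d=2$. Under stronger assumptions much more is known. Adamczak and Wolff
\cite{AW} extended Lata{\l}a's estimates for Gaussian chaoses \cite{Latala} to
all polynomials in a vector that satisfies a logarithmic Sobolev inequality or
has independent subgaussian coordinates.

As a first consequence, under the hypotheses of Theorem \ref{T:main} all the
entries of $P=P(X_1/\sqrt n,\dots,X_m/\sqrt n)$ are close to their means. Taking
$q=2\log n$ gives, for $n\ge2$,
\[
\E\max_{i,j}\abs{P_{ij}-\E P_{ij}}\le C_{m,d}\,n^{-1/2}(\log n)^{d-3/2}.
\]

The proof of Theorem \ref{T:sharp} shows that Adamczak's theorem is special to
degree two.

\begin{cor}\label{T:cubic}
For $d\ge3$ and $n\ge C_d$ there is a centered real symmetric $n\times n$ random
matrix $X$, having the CCP with absolute parameters, such that the polynomial
$f(X)=(X^d)_{11}$ satisfies
\[
\norm{\nabla f(X)}_2^2\le d^2n^{d-1}\ \text{ almost surely},\qquad
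\Var f(X)\ge c_d\,n^{d-1}(\log n)^{2(d-2)}.
\]
\end{cor}

So the CCP does not imply a dimension-free Poincar\'e inequality even for cubic
polynomials. Nor does it imply the estimates of \cite{AW}, which would bound the
standard deviation of $f(X)$ by a constant times the sum of the Hilbert--Schmidt
norms of the tensors $\E\,\mathrm D^kf(X)$, $1\le k\le d$. For $d=3$ these norms
are $O(n)$, $0$ and $O(n)$, whereas the standard deviation is at least
$cn\log n$. We do not know whether the loss is at most polylogarithmic for
arbitrary polynomials in the coordinates of a vector with the CCP.

Finally, the restriction to linear functionals in Theorem \ref{T:main} is
essential. The operator norm of a polynomial need not concentrate at all.

\begin{prop}\label{T:norm}
For even $n\ge4$ there is a centered real symmetric $n\times n$ random matrix
$X$, having the CCP with absolute parameters, such that
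$\norm{X}_\infty=\sqrt n$ and the smallest eigenvalue of $X^2$ equals $0$ or
$n$, each with probability $1/2$. In particular $\norm{I-X^2/n}_\infty$ equals
$1$ or $0$, each with probability $1/2$. The law of $X$ is invariant under
conjugation by $SO(n)$.
\end{prop}

Adamczak \cite[Section 2]{Ada} proved that if all Lipschitz functions of a
centered vector $X$ concentrate, then a supremum $\sup_v(Q_v(X)-\E Q_v(X))$ of
centered quadratic forms has fluctuations of order at most
$\E\sup_v\abs{\nabla Q_v(X)}+\sup_v\norm{Q_v}_\infty$. He left open whether the
CCP suffices. It does not. For the matrix of Proposition \ref{T:norm} take
$Q_v(X)=-\abs{Xv}^2$, with $v$ ranging over the unit sphere. The proposed bound
is $O(\sqrt n)$, but the supremum takes two equally likely values at distance
$n$.

\section{The upper bound: a special case}

We first treat a power of one Hermitian matrix.

\begin{prop}\label{T:Hermitian}
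Let $X\in M_n^{sa}$ have the CCP and satisfy $\norm{\E X}_\infty\le C\sqrt n$.
Let $A\in M_n^{sa}$, $d\ge2$ and $Z=\tr[A(X/\sqrt n)^d]$. Then
$\norm{Z-\E Z}_{L_q}\le C_d\,B_{d,q}(A)$ for all $q\ge1$.
\end{prop}

The function $Y\mapsto\tr\varphi(Y)$ is convex for every convex $\varphi$, which
is what \cite{MSz} uses. The corresponding statement for
$\inprod{\varphi(Y)v}{v}$ requires $\varphi$ to be matrix convex, a far more
restrictive condition. The following deterministic lemma gets around this. Let
$\cB=\{Y\in M_n^{sa}:\norm{Y}_\infty\le1\}$.

\begin{lemma}\label{T:dc}
Let $A\in M_n^{sa}$, $d\ge2$ and $q\ge1$. On $\cB$ we can write
\[
\tr(AY^d)=g_1(Y)-g_2(Y)+h(Y),
\]
where $g_1,g_2$ are convex and $C_dS_{d,q}(A)$-Lipschitz, and
$\abs{h}\le C_d\sqrt{q/n}\norm{A}_2$.
\end{lemma}

\begin{proof}
Put $r=d-2$ and write $A=\sum_ia_iv_iv_i^*$, with $(v_i)$ orthonormal and
$\abs{a_i}=s_i(A)$. Bernstein's inequality \cite[Chapter 5]{BE} says that
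$\abs{p'(t)}\le L(a^2-t^2)^{-1/2}\max_{[-a,a]}\abs p$ for a polynomial $p$ of
degree at most $L$ and $\abs t<a$. Applying it $r$ times on shrinking intervals,
we see that the coefficient of $t^r$ in $p$ has modulus at most
$C_dL^r\max_{[-1/2,1/2]}\abs p$. Take $L_i=\lceil4\ell_i\rceil+d$. By the
Hahn--Banach and Riesz theorems there are real signed measures $\nu_i$ on
$[-\frac12,\frac12]$, of total variation at most $C_d\ell_i^r$, whose moments
$m_{ik}=\int t^k\,d\nu_i$ satisfy
\[
m_{ir}=1,\qquad m_{ik}=0\quad(0\le k\le L_i,\ k\ne r).
\]
Since $\log4>1$, the remaining moments satisfy
\begin{equation}\label{E:moments}
\abs{m_{ik}}\le C_d\,\ell_i^r\,2^{-k}\le C_d\,\ell_i^r\,4^{-\ell_i}2^{-k/2}
\le C_d\,e^{-\ell_i}2^{-k/2}\qquad(k>L_i).
\end{equation}

For $\abs t\le\frac12$ let
\[
\psi_t(y)=\frac{y^2}{1-ty}=\sum_{k\ge0}t^ky^{k+2}.
\]
We have $\psi_0(y)=y^2$ and $\psi_t(y)=t^{-2}[(1-ty)^{-1}-1-ty]$ for $t\ne0$.
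The square is matrix convex, and so is the inverse on positive definite matrices
\cite[Section V.1]{Bhatia}. Hence $Y\mapsto\inprod{\psi_t(Y)v}{v}$ is convex on
$\cB$ for every $v$. Let $a_i\nu_i=\mu_i^+-\mu_i^-$ be the Jordan decomposition.
Then the functions
\[
g^\pm(Y)=\sum_i\int\inprod{\psi_t(Y)v_i}{v_i}d\mu_i^\pm(t)
=\sum_{k\ge0}\tr(A_k^\pm Y^{k+2}),\qquad
A_k^\pm=\sum_i\Bigl(\int t^k\,d\mu_i^\pm\Bigr)v_iv_i^*,
\]
are convex. We have $\norm{A_k^\pm}_2\le C_d2^{-k}S_{d,q}(A)$, and
$Y\mapsto Y^j$ is $j$-Lipschitz on $\cB$. So $g^\pm$ are
$C_dS_{d,q}(A)$-Lipschitz.

By the choice of the $\nu_i$,
\[
g^+(Y)-g^-(Y)-\tr(AY^d)=\sum_{k\ge0}\tr(Q_kY^{k+2}),\qquad
Q_k=\sum_{i:\,L_i<k}a_im_{ik}v_iv_i^* .
\]
Write $Q_k=Q_k^{(1)}+Q_k^{(2)}$, where the first matrix contains the terms with
$i\ge\sqrt q$ and the second those with $i<\sqrt q$. Let $h_1+h_2$ be the
corresponding splitting of the series.

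If $i\ge\sqrt q$, then $e^{-\ell_i}\le i/n\le\sqrt{i/n}$. Since
$\abs{a_i}\le\norm{A}_2/\sqrt i$, the estimate \eqref{E:moments} gives
\[
\|Q_k^{(1)}\|_\infty\le C_d2^{-k/2}\norm{A}_2/\sqrt n,\qquad
\|Q_k^{(1)}\|_2\le C_d2^{-k/2}\norm{A}_2 .
\]
Thus $h_1$ is $C_d\norm{A}_2$-Lipschitz. The second derivative of
$\tr(Q_k^{(1)}Y^{k+2})$ in a direction $H$ is a sum of $(k+2)(k+1)$ terms, each
of modulus at most $\|Q_k^{(1)}\|_\infty\norm{H}_2^2$. Therefore
$h_1+w$ is convex on $\cB$, where
$w(Y)=C_dn^{-1/2}\norm{A}_2\norm{Y}_2^2$ with a large enough constant. As
$\norm{Y}_2\le\sqrt n$ on $\cB$, the function $w$ is also
$C_d\norm{A}_2$-Lipschitz.

If $i<\sqrt q$, then $e^{-\ell_i}\le(1+ni/q)^{-1}$. By \eqref{E:moments} and the
Cauchy--Schwarz inequality,
\[
\|Q_k^{(2)}\|_1\le C_d2^{-k/2}\norm{A}_2
\Bigl(\sum_{i\ge1}(1+ni/q)^{-2}\Bigr)^{1/2}\le C_d2^{-k/2}\norm{A}_2\sqrt{q/n},
\]
so $\abs{h_2}\le C_d\sqrt{q/n}\norm{A}_2$. Now take $g_1=g^++w$,
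$g_2=g^-+h_1+w$ and $h=-h_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:Hermitian}]
The CCP implies $\E\norm{X-\E X}_\infty\le C\sqrt n$, by the net argument in
\cite[Section 5]{MSz}. So there is a constant $a\ge1$ such that
$W=X/(a\sqrt n)$ lies in $\cB$ with probability greater than $\frac12$. It
suffices to prove the estimate for $\tr(AW^d)$.

Let $Y$ be the point of $\cB$ nearest to $W$ in the Hilbert--Schmidt norm, and
put $H=W-Y$ and $\delta=\norm{H}_2$. Then $\delta$ is a convex $1$-Lipschitz
function of $W$ with median $0$. By \eqref{E:ccpmom},
\begin{equation}\label{E:delta}
\norm{\delta}_{L_p}\le C\sqrt{p/n},\qquad p\ge1.
\end{equation}
Expand $(Y+H)^d$ into words. A word with one letter $H$ contributes at most
$\norm{A}_2\delta$ to $\abs{\tr(AW^d)-\tr(AY^d)}$. A word with $j\ge2$ letters
$H$ contributes at most
$\norm{A}_\infty\delta^j\le\norm{A}_\infty(\delta+\delta^d)$.

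Let $g_1,g_2$ be as in Lemma \ref{T:dc}, with Lipschitz constant
$L=C_dS_{d,q}(A)$. The formula
\[
\tilde g_j(W')=\inf_{Y'\in\cB}\bigl\{g_j(Y')+L\norm{W'-Y'}_2\bigr\}
\]
extends $g_j$ to a convex $L$-Lipschitz function on $M_n^{sa}$, and
$\abs{\tilde g_j(W)-g_j(Y)}\le L\delta$. Altogether,
\[
\abs{\tr(AW^d)-\tilde g_1(W)+\tilde g_2(W)}
\le C_d\bigl(S_{d,q}(A)\,\delta+\norm{A}_\infty\delta^d
+\sqrt{q/n}\norm{A}_2\bigr).
\]
By \eqref{E:delta} with $p=q$ and $p=dq$, the right side has $L_q$-norm at most
$C_dB_{d,q}(A)$. By \eqref{E:ccpmom},
$\norm{\tilde g_j(W)-\E\tilde g_j(W)}_{L_q}\le CL\sqrt{q/n}$. These two
estimates finish the proof.
\end{proof}

\section{The general case: a Hermitian block matrix}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $P$ is a monomial. Degree $0$ is trivial, and degree $1$
follows from \eqref{E:ccpmom}. Since $B_{d',q}\le2B_{d,q}$ for $2\le d'\le d$,
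we may also assume that the degree is exactly $d$. Thus
$P(X_1,\dots,X_m)=Y_1\cdots Y_d$, where each $Y_j$ is some $X_k$ or $X_k^*$. For
$\abs\omega=1$ define Hermitian matrices with $(d+1)\times(d+1)$ blocks by
\[
\mathcal X=\begin{bmatrix}
0&Y_1\\ Y_1^*&0&\ddots\\ &\ddots&\ddots&Y_d\\ &&Y_d^*&0
\end{bmatrix},\qquad
\mathcal A_\omega=\begin{bmatrix}
0&\cdots&\bar\omega A^*\\ \vdots&&\vdots\\ \omega A&\cdots&0
\end{bmatrix},
\]
where $\mathcal A_\omega$ has only the two indicated nonzero blocks. The upper
right block of $\mathcal X^d$ is $Y_1\cdots Y_d$, so
\[
\tr(\mathcal A_\omega\mathcal X^d)
=2\operatorname{Re}\bigl(\omega\tr(AY_1\cdots Y_d)\bigr).
\]
The matrix $\mathcal X$ is the image of $(X_1,\dots,X_m)$ under a real linear
map of norm at most $\sqrt{2d}$. Hence it has the CCP, and
$\norm{\E\mathcal X}_\infty\le C\sqrt n$. The nonzero singular values of
$\mathcal A_\omega$ are those of $A$, each repeated twice. In dimension $(d+1)n$
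the weights with indices $2i-1$ and $2i$ are at most $\ell_i+\log(2d+2)$.
Therefore $B_{d,q}(\mathcal A_\omega)\le C_dB_{d,q}(A)$. Apply Proposition
\ref{T:Hermitian} with $\omega=1$ and $\omega=\sqrt{-1}$.
\end{proof}

\section{The lower bound: orbits with nearly equal convex hulls}

In this section matrices are real unless stated otherwise. We write
$\inprod{M}{M'}=\tr(M^TM')$, $[M,M']=MM'-M'M$ and $\{M,M'\}=MM'+M'M$. The
standard basis of $\R^n$ is $v_1,\dots,v_n$. For $q>0$, the variable $\xi$ equals
$1$ with probability $e^{-q}$ and $0$ otherwise, so that
\begin{equation}\label{E:xi}
\Prob\bigl[\sqrt q\,\xi\ge t\bigr]\le e^{-t^2},\qquad t>0.
\end{equation}
If $q\ge1$ and $\alpha=\E[Z\mid\xi=1]-\E[Z\mid\xi=0]$, then Jensen's inequality
gives
\begin{equation}\label{E:gap}
\norm{Z-\E Z}_{L_q}\ge e^{-1}(1-e^{-q})\abs\alpha\ge\abs\alpha/5 .
\end{equation}

\begin{lemma}\label{T:mixture}
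Let $F\subseteq\R^n$ be a subspace of dimension at least $\max\{3,n/2\}$, and
let $G$ be the group of rotations that fix $F^\perp$ pointwise. Let $M_0,M_1$ be
symmetric matrices of operator norm at most $1$ such that
\[
\abs{\phi(M_1)-\phi(M_0)}\le C_0\sqrt{q/n}
\]
for every convex $1$-Lipschitz function $\phi$ on symmetric matrices that is
invariant under conjugation by $G$. If $U$ is uniform on $G$ and independent of
$\xi$, then $X=\sqrt n\,UM_\xi U^T$ has the CCP with parameters depending only
on $C_0$.
\end{lemma}

\begin{proof}
Let $f$ be convex and $1$-Lipschitz. Then
$\phi(M)=n^{-1/2}\,\E f(\sqrt n\,UMU^T)$ is convex, $1$-Lipschitz and invariant,
so
\[
\abs{f(X)-\sqrt n\,\phi(M_0)}\le\abs{f(X)-\sqrt n\,\phi(M_\xi)}+C_0\sqrt q\,\xi .
\]
An $L$-Lipschitz function on $SO(k)$, $k\ge3$, deviates from its mean by $t$ or
more with probability at most $Ce^{-ckt^2/L^2}$ \cite[Theorem 5.17]{EMeckes}.
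Given $\xi$, the variable $f(X)$ is a $2\sqrt n$-Lipschitz function of $U$. So
the first term on the right has a subgaussian tail with absolute constants. The
second term is controlled by \eqref{E:xi}.
\end{proof}

The simplest application already shows the mechanism.

\begin{proof}[Proof of Proposition \ref{T:norm}]
Let $M_0=I_{n/2}\oplus(-I_{n/2})$, and obtain $M_1$ by replacing one entry $1$
and one entry $-1$ with $0$. Take $F=\R^n$ and $q=\log2$. An invariant function
$\phi$ is unchanged when the entries of a diagonal matrix are permuted. The
matrix $M_1$ is the midpoint of $M_0$ and a permutation of $M_0$, so
$\phi(M_1)\le\phi(M_0)$. Averaging $M_1$ over the permutations within each half
gives $(1-2/n)M_0$, so $\phi(M_1)\ge\phi(M_0)-2/\sqrt n$. Thus Lemma
\ref{T:mixture} applies. The matrix $X$ is centered because $\tr M_j=0$, and the
other assertions are clear.
\end{proof}

The next lemma is the core of the construction. It produces a deformation of a
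matrix of size $N+1$ that changes an entry of the $d$th power at a rate of order
$N^{d-2}$. Its second part will imply that invariant convex functions change at
a bounded rate.

\begin{lemma}\label{T:block}
There is an absolute constant $b\ge1$ with the following property. Let $d\ge3$,
let $N>d$ be even, and put $\beta=\bigl(N/(8(d-2))\bigr)^{d-2}$. There is a
smooth family $J(\eps)$, $\abs\eps\le e^{-bN}$, of symmetric matrices on
$\R v\oplus\R^N$, where $v$ is a unit vector, with
$\norm{J(\eps)}_\infty\le1$ and $\tr J(\eps)=\inprod{J(\eps)v}{v}=0$, such that:
\begin{enumerate}
\item[(i)] $\inprod{J(\eps)^dv}{v}-\inprod{J(0)^dv}{v}=\eps\beta$ and
$\tr J(\eps)^d-\tr J(0)^d=d\eps\beta$.
\item[(ii)] Let $J=J(\eps)$ and $\eta\ge0$, and let $\Theta$ be a symmetric
matrix satisfying
\begin{align}
\inprod{\Theta}{[\Omega,J]}&=0
&&\text{whenever }\Omega^T=-\Omega,\ \Omega v=0,\label{E:first}\\
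\inprod{\Theta}{\{uu^T,\sigma I-J\}}&\le\eta\abs u^2
&&\text{whenever }u\perp v,\ \sigma=\pm1.\label{E:second}
\end{align}
Then $\abs{\inprod{\Theta}{J'(\eps)}}\le20\abs{\Theta v}+e^{bN}\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants $C$ in this proof are absolute. Put
\[
\lambda_j=\frac{2j-N-1}{4N}\quad(1\le j\le N),\qquad
T=\diag(\lambda_j),\qquad \chi(t)=\prod_{j=1}^N(1-\lambda_jt).
\]
The $\lambda_j$ are distinct, nonzero, symmetric about $0$, and of modulus less
than $\frac14$. Hence $(15/16)^{N/2}\le\chi\le1$ on $[-1,1]$, and
$\abs\chi\le(5/4)^{N/2}$ on the complex circle $\abs t=2$. Consider the spaces
of real rational functions
\[
\cR_1=\{p/\chi:\deg p<N\}\ \subseteq\ \cR_2=\{p/\chi^2:\deg p<2N\}.
\]
Every $g=p/\chi\in\cR_1$ has an expansion
\begin{equation}\label{E:residues}
g(t)=\sum_{j=1}^N\frac{c_j}{1-\lambda_jt}\qquad\text{with}\qquad
\abs{c_j}\le C^N\max_{[-1/2,1/2]}\abs g .
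\end{equation}
Indeed, $c_j=\lambda_j^{N-1}p(1/\lambda_j)/\prod_{l\ne j}(\lambda_j-\lambda_l)$.
The denominator has modulus $(j-1)!\,(N-j)!\,(2N)^{1-N}\ge C^{-N}$. The
numerator is bounded by the sum of the moduli of the coefficients of $p$. By
Lagrange interpolation at equally spaced points, that sum is at most
$C^N\max_{[-1/2,1/2]}\abs p$.

\emph{The deformation.} Let $r=d-2$ and $\theta=N/(8r)$. Let $p$ be the Taylor
polynomial of order $N-1$ at $0$ of $\chi(t)\sin^r(\theta t)$, and put
$\rho=p/\chi\in\cR_1$. On the circle $\abs t=2$ we have
$\abs{\sin^r(\theta t)}\le e^{N/4}$. Cauchy's estimates therefore give, for
$t\in[-1,1]$,
\[
\abs{\rho(t)-\sin^r(\theta t)}
\le\Bigl(\frac{16}{15}\Bigr)^{N/2}\Bigl(\frac54\Bigr)^{N/2}e^{N/4}
\sum_{k\ge N}2^{-k}=2\cdot3^{-N/2}e^{N/4}\le1,
\]
because $N\ge4$. Thus
\begin{equation}\label{E:rho}
\abs\rho\le2\ \text{ on }[-1,1],\qquad
\rho(t)=\beta t^{r}+O(t^{r+1})\ \text{ as }t\to0.
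\end{equation}
Let $c_j$ be the coefficients of $\rho$ in \eqref{E:residues}, and define
\[
x_j=\Bigl(\frac1{8N}+\eps c_j\Bigr)^{1/2},\qquad
J(\eps)=\begin{bmatrix}0&x^T\\x&T\end{bmatrix},
\]
with the first coordinate corresponding to $v$. If $b$ is large and
$\abs\eps\le e^{-bN}$, then $1/(16N)\le x_j^2\le1/(4N)$. In particular
$\abs x\le\frac12$ and $\norm{J(\eps)}_\infty\le1$. With $R=(I-tT)^{-1}$, set
\[
\gamma_\eps(t)=\inprod{Rx}{x}=\gamma_0(t)+\eps\rho(t).
\]
Then $\frac1{20}\le\gamma_\eps\le\frac13$ on $[-1,1]$. The Schur complement
formula gives, for small $t$ and $J=J(\eps)$,
\[
\sum_{k\ge0}\inprod{J^kv}{v}t^k=\frac1{1-t^2\gamma_\eps(t)},\qquad
\sum_{k\ge1}\frac{\tr J^k}{k}\,t^k=-\log\chi(t)-\log\bigl(1-t^2\gamma_\eps(t)\bigr).
\]
By \eqref{E:rho}, $t^2(\gamma_\eps-\gamma_0)=\eps\beta t^d+O(t^{d+1})$. Comparing
coefficients of $t^d$ proves (i).

\emph{A functional on $\cR_2$.} Fix $\eps$ and write $\gamma=\gamma_\eps$. For a
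symmetric matrix
$\Delta=\left[\begin{smallmatrix}0&\dot x^T\\ \dot x&\dot T\end{smallmatrix}\right]$,
let
\[
\Gamma(\Delta)=2\inprod{Rx}{\dot x}+t\,\langle\dot TRx,Rx\rangle\in\cR_2 .
\]
This is the derivative of $\inprod{(I-tT)^{-1}x}{x}$ with respect to $(x,T)$ in
the direction $(\dot x,\dot T)$. The range of $\Gamma$ contains the $2N$ linearly
independent functions $(1-\lambda_jt)^{-1}$ and $t(1-\lambda_jt)^{-2}$. So
$\Gamma$ is onto, and its kernel has dimension
\[
N+\tfrac12N(N+1)-2N=\tfrac12N(N-1).
\]
The kernel contains the commutators $[\Omega,J]$ of \eqref{E:first}, because
$\gamma$ does not change when $x$ and $T$ are rotated together. Since $T$ has
simple spectrum, these commutators form a space of dimension $\frac12N(N-1)$, so
they make up the whole kernel. By \eqref{E:first} there is therefore a linear
functional $\Lambda$ on $\cR_2$ with
\[
\inprod{\Theta}{\Delta}=\Lambda(\Gamma(\Delta)).
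\]

We use three choices of $\Delta$. The choice $\Delta=J'(\eps)$ gives
$\inprod{\Theta}{J'(\eps)}=\Lambda(\rho)$. The choice $\dot x=x/2$, $\dot T=0$
gives
\begin{equation}\label{E:gamma}
\abs{\Lambda(\gamma)}\le\abs{\Theta v}\abs x\le\tfrac12\abs{\Theta v}.
\end{equation}
For $\Delta=\{uu^T,\sigma I-J\}$ with $u\perp v$, we have
$\dot x=-\inprod xu u$ and $\dot T=\{uu^T,\sigma I-T\}$. The identity
$t(\sigma I-T)R=I-(1-\sigma t)R$ yields
$\Gamma(\Delta)=-2(1-\sigma t)\inprod{Rx}{u}^2$. So \eqref{E:second} reads
\begin{equation}\label{E:positive}
\Lambda\bigl((1-\sigma t)\inprod{Rx}{u}^2\bigr)\ge-\tfrac12\eta\abs u^2 .
\end{equation}

\emph{Positivity.} Let $g$ be either of the functions $40\gamma\pm\rho$. Then
$0\le g\le16$ on $[-1,1]$, and $g\chi^2$ is a polynomial of degree at most
$2N-1$. By the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{Szego}, a
polynomial of degree at most $2N-1$ that is nonnegative on $[-1,1]$ equals
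$(1-t)p_1^2+(1+t)p_2^2$ for some real polynomials $p_1,p_2$ of degree less than
$N$. Thus
\[
g=(1-t)g_1^2+(1+t)g_2^2,\qquad g_1,g_2\in\cR_1,
\]
and necessarily $g_k^2\le32$ on $[-\frac12,\frac12]$. By \eqref{E:residues} and
the bound $x_j^2\ge1/(16N)$, we can write $g_k=\inprod{Rx}{u_k}$ with
$\abs{u_k}^2\le C^N$. Now \eqref{E:positive} gives
\[
40\Lambda(\gamma)\pm\Lambda(\rho)\ge-C^N\eta .
\]
Together with \eqref{E:gamma}, this proves (ii) if $b$ is large enough.
\end{proof}

We now use one such block for each eigenvalue of $A$ whose weight is large. To
these we adjoin a block with eigenvalues $\pm1$ of high multiplicity, which
makes $\eta$ small.

\begin{prop}\label{T:log}
For $d\ge3$ there is a constant $C_d^*$ with the following property. Let
$q\ge1$, and let $A=\diag(a_1,\dots,a_n)\ne0$ be real, with $\abs{a_i}=s_i(A)$
and $S_{d,q}(A)\ge C_d^*\norm{A}_2$. Then there is a centered symmetric random
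matrix $X$, having the CCP with absolute parameters, such that
$\norm{X}_\infty\le\sqrt n$ and $Z=\tr[A(X/\sqrt n)^d]$ satisfies
\[
\norm{Z-\E Z}_{L_q}\ge c_d\sqrt{q/n}\,S_{d,q}(A).
\]
\end{prop}

\begin{proof}
Write $r=d-2$ and $S=S_{d,q}(A)$. Let $\ell_*$ be a sufficiently large constant
depending only on $d$, and let $\cI=\{i:\ell_i\ge\ell_*\}$. If
$C_d^*>\ell_*^r$, then $\cI$ is nonempty, and so $n\ge e^{\ell_*}-e$ is large.
For $i\in\cI$ let $N_i$ be the largest even integer not exceeding
$\ell_i/(4b)$, and put
\[
\eps_i=\sqrt{\frac qn}\;\frac{a_i\ell_i^r}{S},\qquad\text{so that}\qquad
\sum_{i\in\cI}\eps_i^2\le\frac qn .
\]
For large $\ell_*$ we have $N_i>d$ and $N_i\ge\ell_i/(8b)$. Moreover
$\abs{a_i}\le S/\sqrt i$ and $ni/q\ge e^{\ell_i}-e\ge e^{\ell_i}/4$, so
\[
\abs{\eps_i}\le\sqrt{\frac q{ni}}\,\ell_i^r\le2e^{-\ell_i/2}\ell_i^r
\le e^{-\ell_i/4}\le e^{-bN_i}.
\]
Finally, \eqref{E:ell} gives
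$\sum_{i\in\cI}(N_i+1)\le\sum_{i\in\cI}\ell_i\le n/4$, again for large $\ell_*$.

Let $F$ be the span of the $v_j$ with $j\notin\cI$. Split it orthogonally as
$F=\bigoplus_{i\in\cI}V_i\oplus V$, with $\dim V_i=N_i$ and $\dim V\ge3n/4$. Let
$D$ be a traceless symmetric operator on $V$ whose eigenvalues are $\pm1$, apart
from at most one zero. Each of $1$ and $-1$ has multiplicity at least $n/4$. Let
$J_i(\cdot)$ be the family of Lemma \ref{T:block} on $\R v_i\oplus V_i$, and let
$\beta_i$ be its constant $\beta$, so that
$c_d\ell_i^r\le\beta_i\le\ell_i^r$. Set
\[
M_\tau=\bigoplus_{i\in\cI}J_i(\tau\eps_i)\oplus D\quad(0\le\tau\le1),\qquad
X=\sqrt n\,UM_\xi U^T,
\]
with $G$ and $U$ as in Lemma \ref{T:mixture}. Clearly
$\norm{X}_\infty\le\sqrt n$. Also $\E X=0$, since $M_\tau$ is traceless and its
compression to $F^\perp$ vanishes.

\emph{Convex concentration.} Let $\phi$ be convex, $1$-Lipschitz and
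$G$-invariant, and let $\Theta$ be a subgradient of $\phi$ at $M=M_\tau$. Then
$\norm{\Theta}_2\le1$. For $U_0\in G$,
\[
0=\phi(U_0MU_0^T)-\phi(M)\ge\inprod{\Theta}{U_0MU_0^T-M}.
\]
Take $U_0=e^{s\Omega}$, where $\Omega$ is antisymmetric and vanishes on
$F^\perp$, and expand at $s=0$. This gives
\begin{equation}\label{E:orbit}
\inprod{\Theta}{[\Omega,M]}=0,\qquad\inprod{\Theta}{[\Omega,[\Omega,M]]}\le0 .
\end{equation}
Fix $\sigma=\pm1$. An orthonormal basis of the $\sigma$-eigenspace of $D$ has at
least $n/4$ elements, so it contains a vector $y$ with
$\abs{\inprod{\Theta y}{y}}\le2/\sqrt n$. For $u\in V_i$ take
$\Omega=uy^T-yu^T$, and let $z=(\sigma I-M)u$. Then $u$ and $z$ are orthogonal
to $y$, and
\[
[\Omega,M]=yz^T+zy^T,\qquad
[\Omega,[\Omega,M]]=\{uu^T,\sigma I-M\}-2\inprod zu\,yy^T .
\]
Since $\abs z\le2\abs u$, it follows from \eqref{E:orbit} that the compression of
$\Theta$ to $\R v_i\oplus V_i$ satisfies \eqref{E:first} and \eqref{E:second}
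with $\eta=8/\sqrt n$.

The function $\tau\mapsto\phi(M_\tau)$ is Lipschitz. At each interior point
where it is differentiable, its derivative equals
$\inprod{\Theta}{\frac d{d\tau}M_\tau}$, by the subgradient inequality applied
on both sides of $\tau$. Lemma \ref{T:block}(ii), the Cauchy--Schwarz inequality
and \eqref{E:ell} now give
\begin{align*}
\Bigl|\frac d{d\tau}\phi(M_\tau)\Bigr|
&\le\sum_{i\in\cI}\abs{\eps_i}\Bigl(20\abs{\Theta v_i}+\frac{8e^{bN_i}}{\sqrt n}\Bigr)\\
&\le\sqrt{\frac qn}\,\Bigl(20\norm{\Theta}_2
+8\Bigl(\frac1n\sum_{i=1}^ne^{\ell_i/2}\Bigr)^{1/2}\Bigr)\le36\sqrt{\frac qn}.
\end{align*}
By Lemma \ref{T:mixture}, $X$ has the CCP with absolute parameters.

\emph{The gap between the orbits.} Let $\bar a$ be the average of the $a_j$ with
$j\notin\cI$. Then $\abs{\bar a}\le2\norm{A}_2/\sqrt n$ and
\[
\E\,U^TAU=\bar aI+\sum_{i\in\cI}(a_i-\bar a)v_iv_i^T .
\]
By Lemma \ref{T:block}(i),
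\[
\alpha=\E[Z\mid\xi=1]-\E[Z\mid\xi=0]
=\sum_{i\in\cI}\bigl(a_i+(d-1)\bar a\bigr)\eps_i\beta_i .
\]
The main term satisfies
\[
\sum_{i\in\cI}a_i\eps_i\beta_i
\ge\frac{c_d}S\sqrt{\frac qn}\sum_{i\in\cI}a_i^2\ell_i^{2r}
\ge\frac{c_d}S\sqrt{\frac qn}\,\bigl(S^2-\ell_*^{2r}\norm{A}_2^2\bigr).
\]
By the Cauchy--Schwarz inequality and \eqref{E:ell}, the rest has modulus at most
$C_d\sqrt{q/n}\norm{A}_2$. So $\alpha\ge c_d\sqrt{q/n}\,S$ if $C_d^*$ is large
enough, and \eqref{E:gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:cubic}]
Apply Proposition \ref{T:log} with $q=2$ and $A=v_1v_1^T$, for which
$S_{d,2}(A)=\log^{d-2}(e+n/2)$. The gradient bound follows from
$\norm{\nabla f(X)}_2\le d\norm{X}_\infty^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Write the complex matrix $A$ as $A_1+\sqrt{-1}\,A_2$ with $A_1,A_2$ Hermitian.
For Hermitian $X$, the numbers $\tr(A_jX^d)$ are the real and imaginary parts of
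$\tr(AX^d)$. We have $s_{2i}(A)\le s_{2i-1}(A)\le s_i(A_1)+s_i(A_2)$ and
$\ell_{2i-1},\ell_{2i}\le2\ell_i$. Hence
$B_{d,q}(A)\le C_d(B_{d,q}(A_1)+B_{d,q}(A_2))$, and we may assume that $A$ is
Hermitian. After a unitary change of basis, $A=\diag(a_i)\neq0$ with
$\abs{a_i}=s_i(A)$.

Let $H$ be a nonnegative diagonal matrix with $\norm{H}_2=\sqrt{q/n}$, supported
on a set of indices on which the $a_i$ have the same sign. Put
$X=\sqrt n\,(I+\xi H)$. Then $\norm{\E X}_\infty\le2\sqrt n$, and $X$ has the
CCP with absolute parameters by \eqref{E:xi}. Since $(1+h)^d-1\ge h+h^d$ for
$h\ge0$, the inequality \eqref{E:gap} gives
\[
5\norm{Z-\E Z}_{L_q}\ge\abs{\tr(AH)}+\abs{\tr(AH^d)}.
\]
With $H$ proportional to $v_1v_1^T$, the right side is at least
$(q/n)^{d/2}\norm{A}_\infty$. With $H$ proportional to the larger (in
Hilbert--Schmidt norm) of the positive and negative parts of $A$, it is at least
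$\sqrt{q/(2n)}\norm{A}_2$. The better of these two examples proves the theorem
if $d=2$ or $S_{d,q}(A)\le C_d^*\norm{A}_2$. Otherwise take the better of the
first example and that of Proposition \ref{T:log}.
\end{proof}

\end{document}
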